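# On the optimal reliability of accessible quantum measurement apparatuses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how long an apparatus of $N$ qubits, coupled one-to-all to a measured qubit, can keep the overlap of its pointer states below a tolerance $\epsilon$, and how much energy this takes. Let the apparatus be usable throughout $[\tau,T]$, and let $E$ be the norm of the interaction. If $2E\tau<\operatorname{arccosh}(1/\epsilon)$, the ratio $T/\tau$ is bounded independently of $N$. Above this threshold, the optimum over all couplings and all initial states, entangled or not, is $T/\tau=[cN/\ln(1/\epsilon)]^{N/2}$, with $\pi/(4e)-o(1)\le c\le \pi e/16+o(1)$. We also locate the first failure of a randomly coupled apparatus up to a polynomial factor. Finally, we give explicit couplings that attain the optimal $\ln(T/\tau)$ to leading order and never fail within their window. To this order, reliability depends on size alone, and an energy independent of size suffices to achieve it.

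## I. Introduction

A quantum measurement begins with a unitary interaction that correlates the measured system with the pointer states of an apparatus [1,2]. The apparatus can be read only while these states are nearly orthogonal. If it is finite, they eventually realign and the record is lost. One should therefore ask how long a record can last, and which resources make it last longer.

Pranzini and Verrucchi [3] formalised this question through the *reliability* of an apparatus, set by the time windows in which it can be read, and its *accessibility*, set by the energy of the interaction. They applied both notions to Zurek's one-to-all qubit model [4] and argued for a trade-off. Equal couplings are predictable but costly, random couplings are economical but fail at unpredictable times, and perfect reliability needs unbounded energy. Their comparison is qualitative. It covers two families of couplings, product initial states, and an energy proportional to the number $N$ of qubits.

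Related questions arise in the study of recurrences. A heuristic recurrence time of order $N!$ is often quoted for this model [4,5]. Peres estimated recurrence times by a volume argument [6], and Campos Venuti computed average ones [7]. Rigorous bounds on the first recurrence are due to Kotowski and Oszmaniec [8] and to Gupta and Short [9]. The general bound of Ref. [8] is exponential in the Hilbert-space dimension, hence doubly exponential in $N$. Its version for non-interacting particles, applied qubit by qubit, gives $e^{(1+o(1))N\ln N}$. On the energy side, Chen and Wong [10], building on Ref. [11], found the optimal exponential rate at which energy suppresses revivals. They also studied spin registers with dyadic couplings, whose windows are exponential in $N$, and with Dolph–Chebyshev weights [12].

Here we optimise over all couplings and all initial states of the model. The longest window is $e^{(1/2+o(1))N\ln N}$ times the waiting time, and we determine it up to a factor $(e/2+o(1))^N$ that does not depend on the tolerance in its base. Such windows are available at an energy arbitrarily close to the minimum needed by any apparatus with a long window. To our knowledge, the size bound for arbitrary states, its attainment at minimal energy, the rigorous first-failure time for random couplings, and the explicit design are new. The energy bound and the Chebyshev register are adaptations of known tools.

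Section II fixes the model. Section III states the main result and proves the limits that no apparatus can exceed. Section IV constructs apparatuses that approach them, and Sec. V concludes. The appendices relate the remaining gap to sphere packing and treat components with more than two levels.

## II. Systems and measurements

### A. Systems

The measured system $\Gamma$ is a qubit and the apparatus $\Xi$ consists of $N$ qubits. With $\hbar=1$, their Hamiltonian is

$$
\hat H=\sigma_z\otimes\hat O_\Xi,\qquad \hat O_\Xi=\sum_{k=1}^N g_k\,\sigma_z^{(k)} . \tag{1}
$$

The couplings $g_k$ are arbitrary real numbers, and the initial state $|\Xi_R\rangle$ of the apparatus is an arbitrary unit vector. We write $\omega_k=2g_k$ and $\Omega=\sum_k|\omega_k|=2\|\hat H\|$.

### B. Measurements

The pointer states are $|\Xi^\pm(t)\rangle=e^{\mp it\hat O_\Xi}|\Xi_R\rangle$. Their overlap is

$$
\Delta(t)=\langle\Xi^-(t)|\Xi^+(t)\rangle=\sum_{s\in\{\pm1\}^N}p_s\,e^{-it\,\omega\cdot s}, \tag{2}
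$$

where $p_s=|\langle s|\Xi_R\rangle|^2$. As in Ref. [3], we call $\mathcal A(t)=|\Delta(t)|$ the availability. If every qubit starts in $|+\rangle=(|\!\uparrow\rangle+|\!\downarrow\rangle)/\sqrt2$, then

$$
\mathcal A(t)=\prod_{k=1}^N|\cos\omega_kt| . \tag{3}
$$

The apparatus can be read when $\mathcal A(t)\le\epsilon$, which is the weak probability reproducibility condition of Ref. [3]. The strict inequality used there makes no difference to our asymptotic results.

Weakening all couplings by a common factor lengthens any window, but delays its opening by the same factor. We therefore use scale-free figures of merit.

**Definition 1.** An interval $[\tau,T]$ with $\tau>0$ is a *window* if $\mathcal A(t)\le\epsilon$ throughout it. Its *range* is $R=T/\tau$ and its *cost* is $x=\Omega\tau$. We denote by $R_N(x)$ the supremum of the range over all couplings, initial states and windows of cost at most $x$.

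An observer who has energy $E$ and can wait a time $\tau$ can thus afford the cost $x=2E\tau$. Throughout, we use

$$
L=\ln\frac1\epsilon,\qquad a=\operatorname{arccosh}\frac1\epsilon,\qquad B_N=\sqrt{\frac{\pi N}{4eL}} . \tag{4}
$$

Asymptotic statements refer to $N\to\infty$ at fixed $\epsilon\in(0,1)$, and implied constants may depend on $\epsilon$.

## III. Physical limits on measurement apparatuses

Our main result is the following.

**Theorem 1.** *(i) If $x<a$, then for every $N$*

$$
R_N(x)\le\frac{3\cosh x}{1-\epsilon\cosh x}. \tag{5}
$$

*(ii) If $a<x\le\infty$ is fixed, then*

$$
B_N^N\,e^{-O(\ln^2N)}\;\le\;R_N(x)\;\le\;\Big(\frac e2\Big)^{N}B_N^N\,e^{O(\sqrt{N\ln N})}. \tag{6}
$$

In particular, at any fixed cost above $a$, the least number of qubits that provides a range $R$ is $(2+o(1))\ln R/\ln\ln R$. We prove the two upper bounds in this section and the lower bound in Sec. IV.

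### A. Reliability

The first limit involves only the size of the apparatus.

**Proposition 1.** *Let $N\ge2$, $\eta=\epsilon L/(4N)$ and $u=\sqrt{2\ln(1/\eta)}$. For all couplings and initial states, every window satisfies*

$$
R\le4\Big(\frac{6N}{\epsilon L}\Big)^{3/2}e^{(u+\sqrt{32L})\sqrt N}\Big(\frac{\pi eN}{16L}\Big)^{N/2}. \tag{7}
$$

The idea is to build a function on the energy axis that is concentrated on a small set and overlaps all of its translates by $\omega\cdot s$. A long window is incompatible with such a function. This is modelled on the covering proofs of linear programming bounds for codes [13,14]. The factor $(e/2)^N$ in Eq. (6) is the one separating Levenshtein's packing bound [15] from Minkowski's.

*Proof.* The lattice $\Lambda=\mathbb Z^N\cup(\mathbb Z+\tfrac12)^N$ contains $s/2$ for every $s\in\{\pm1\}^N$. The cells $z+F$, with $z\in\Lambda$ and $F=[0,\frac12)\times[0,1)^{N-1}$, tile $\mathbb R^N$. Let $f$ be the centred Gaussian density whose variance per coordinate is

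$$
\sigma^2=\frac{N}{32L(1-1/N)},
$$

and set $P(z)=\int_{z+F}f$. The Cauchy–Schwarz inequality on each cell gives, for every $s$,

$$
\sum_{z\in\Lambda}\sqrt{P(z)P(z-s/2)}\ge\int\!\sqrt{f(y)f(y-s/2)}\,dy=e^{-N/(32\sigma^2)}=\epsilon\,e^{L/N}\ge\epsilon+4\eta . \tag{8}
$$

By Gaussian concentration, the centred ball of radius $\sigma(\sqrt N+u)$ has probability at least $1-e^{-u^2/2}=1-\eta$. Call a cell *central* if it meets this ball, and let $Q$ be the number of central cells. Each cell has volume $1/2$ and diameter at most $\sqrt N$, and a ball of radius $r$ has volume at most $(2\pi er^2/N)^{N/2}$. Using also $(1-1/N)^{-N/2}\le2$, we get

$$
Q\le2(2\pi e\sigma^2)^{N/2}\Big(1+\frac u{\sqrt N}+\frac1\sigma\Big)^N\le4\,e^{(u+\sqrt{32L})\sqrt N}\Big(\frac{\pi eN}{16L}\Big)^{N/2}. \tag{9}
$$

Next, fix $\delta>0$ and let $\chi(\xi)=\sqrt{2/\delta}\cos(\pi\xi/\delta)$ for $|\xi|\le\delta/2$, and zero elsewhere. In $L^2(\mathbb R)$ we have $\|\chi\|=1$ and $\|\chi'\|=\pi/\delta$. Define

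$$
\psi(\xi)=\Big[\sum_{z\in\Lambda}P(z)\,\chi(\xi-2\omega\cdot z)^2\Big]^{1/2}. \tag{10}
$$

Then $\|\psi\|=1$. The reverse triangle inequality gives $\|\psi(\cdot+h)-\psi\|\le\|\chi(\cdot+h)-\chi\|$ for all $h$, so $\|\psi'\|\le\pi/\delta$. Translating $\psi$ by $\omega\cdot s$ replaces $P(z)$ with $P(z-s/2)$ in Eq. (10). Hence Cauchy–Schwarz and Eq. (8) give

$$
\int\psi(\xi)\,\psi(\xi-\omega\cdot s)\,d\xi\ge\epsilon+4\eta\qquad\text{for every } s .
$$

We average this with the weights $p_s$ and apply Plancherel's theorem, with $\hat\psi$ the unitary Fourier transform. Since $|\Delta|$ is even, at most $1$, and at most $\epsilon$ on the window,

$$
\epsilon+4\eta\le\int|\hat\psi(t)|^2\Delta(t)\,dt\le\epsilon+\int_{|t|<\tau}|\hat\psi|^2+\int_{|t|>T}|\hat\psi|^2 . \tag{11}
$$

The last integral is at most $\|\psi'\|^2/T^2\le\vartheta^2$, where $\vartheta=\pi/(\delta T)$.

For the other integral, let $U$ be the union of the supports of $\chi(\cdot-2\omega\cdot z)$ over the central cells. Then $|U|\le Q\delta$ and $\|\psi 1_{U^c}\|^2\le\eta$. The squared modulus of the Fourier transform of $\psi1_U$ is everywhere at most $|U|/(2\pi)$. Therefore

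$$
\int_{|t|<\tau}|\hat\psi|^2\le\frac{2\tau Q\delta}{\pi}+2\eta=\frac{2Q}{R\vartheta}+2\eta .
$$

Choose $\delta$ so that $\vartheta=(Q/R)^{1/3}$. Equation (11) becomes $2\eta\le3(Q/R)^{2/3}$, that is, $R\le Q\,(6N/\epsilon L)^{3/2}$. With Eq. (9), this proves Eq. (7). ∎

Since $\sqrt{\pi eN/(16L)}=(e/2)B_N$, the upper bound in Eq. (6) follows. The initial state enters only through an average of inequalities valid for each $s$, which is why entanglement cannot evade the bound.

### B. Accessibility

The second limit involves only the energy. Reference [10] gives, in our notation, $x\ge(2/\pi)L\arccos(1/R)$. To locate the threshold exactly at fixed $\epsilon$, we use a classical type of interpolation formula for band-limited functions [16].

**Proposition 2.** *Every window satisfies $(\epsilon+3/R)\cosh x\ge1$.*

*Proof.* For $|\xi|\le\Omega$, consider the meromorphic function

$$
\frac{\cos\big(\xi\sqrt{z^2+\tau^2}\big)}{(z^2+\tau^2)\sin\Omega z}.
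$$

It is $O(|z|^{-2})$ on the squares with vertices $(m+\frac12)(\pm1\pm i)\pi/\Omega$, as the integer $m$ grows. Its residues at $z=\pm i\tau$ and $z=k\pi/\Omega$ therefore sum to zero, which gives

$$
1=\sum_{k\in\mathbb Z}(-1)^kc_k\cos(\xi t_k),\qquad c_k=\frac{x\sinh x}{x^2+k^2\pi^2},\qquad t_k=\tau\sqrt{1+\frac{k^2\pi^2}{x^2}} . \tag{12}
$$

Setting $\xi=\omega\cdot s$ and averaging over $s$ yields $1\le\sum_kc_k\mathcal A(t_k)$. All $t_k$ are at least $\tau$, and $\sum_kc_k=\cosh x$. The terms with $t_k>T$ are those with $|k|>x\sqrt{R^2-1}/\pi$. By comparison with an integral, their total weight is at most

$$
2\sinh x\Big[\frac1{xR^2}+\frac1\pi\arcsin\frac1R\Big]\le\frac{3\cosh x}{R}.
$$

Hence $1\le\epsilon\cosh x+3\cosh x/R$. ∎

Rearranging proves Theorem 1(i).

## IV. Measuring a qubit via optimal one-to-all interactions

We first study three families of couplings with all qubits prepared in $|+\rangle$, so that Eq. (3) applies. We then lower their cost to the threshold.

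### A. Ordered and disordered apparatuses

#### 1. Ordered apparatuses

If $\omega_k=\omega$ for all $k$, the window of largest range is $[\tau,\pi/\omega-\tau]$, with $\omega\tau=\arccos\epsilon^{1/N}$. Thus

$$
R\sim\pi\sqrt{N/(2L)},\qquad x\sim\sqrt{2LN}. \tag{13}
$$

Both quantities are far from the limits of Sec. III.

#### 2. Disordered apparatuses

Let the $\omega_k$ be independent and uniform on a fixed interval $[w,w+1]$, with $w\ge0$. The unit length only sets the unit of time. Put $t_0=4\pi/B_N$, and let $t_*=\inf\{t\ge t_0:\mathcal A(t)>\epsilon\}$ be the first failure.

**Theorem 2.** *With probability tending to one,*

$$
N^{-3}B_N^N\le t_*\le N^3B_N^N . \tag{14}
$$

*The window $[t_0,t_*]$ has cost $O(\sqrt N)$.*

*Proof.* The cost follows from $\Omega\le N(w+1)$.

*No early failure.* Let $\lambda=N/(2L)$. Since $\cos y\le e^{-y^2/2}$ for $|y|\le\pi/2$, the mean of $|\cos y|^\lambda$ over a period is at most $\sqrt{2/(\pi\lambda)}$. The phase $\omega_kt$ is uniform on an interval covered by at most $1+t/\pi$ periods. As $\epsilon^{-\lambda}=e^{N/2}$, independence gives

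$$
\epsilon^{-\lambda}\,\mathbb E\,\mathcal A(t)^\lambda\le\Big(\frac{1+\pi/t}{B_N}\Big)^N . \tag{15}
$$

Once $B_N\ge4$, the right side is at most $2^{-N}$ for $t\ge t_0$, and at most $eB_N^{-N}$ for $t\ge\pi N$. Because $\mathcal A$ is $\Omega$-Lipschitz,

$$
\sup_{[t_0,T]}\mathcal A^{\lambda+1}\le\mathcal A(t_0)^\lambda+(\lambda+1)\,\Omega\int_{t_0}^T\mathcal A(t)^\lambda\,dt . \tag{16}
$$

Markov's inequality at level $\epsilon^{\lambda+1}$ now gives

$$
\Pr(t_*<T)=O\big(N^32^{-N}+N^2\,T\,B_N^{-N}\big).
$$

This vanishes for $T=N^{-3}B_N^N$.

*A failure occurs.* Define

$$
\mathcal K=\Big\{y\in(-\tfrac\pi2,\tfrac\pi2)^N:\ \sum_k-\ln\cos y_k<L\Big\},\qquad v=\pi^{-N}\operatorname{vol}\mathcal K .
$$

The set $\mathcal K$ is convex and, for large $N$, contains $[-1/N,1/N]^N$.

To bound $v$, take $y$ uniform in the centred ball with $r^2=2L(1-5L/N)$. Then $\mathbb E\sum_ky_k^4\le3r^4/N$, so $\sum_ky_k^4\le24L^2/N$ on at least half of the ball. Since $-\ln\cos y\le y^2/2+y^4/6$ for $|y|\le1$, this half lies in $\mathcal K$ for large $N$. Stirling's formula then gives

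$$
v\ge c\,N^{-1/2}B_N^{-N} \tag{17}
$$

for some $c=c(\epsilon)>0$.

The vector $\theta=\pi\omega$ is uniform on the torus $(\mathbb R/\pi\mathbb Z)^N$, and the apparatus fails at $t=\pi j$ whenever $j\theta\in\mathcal K$ on this torus. Let $J=N^2B_N^N$, and let $Z$ count the primes $j\in(J,2J]$ for which this happens. Each such event has probability $v$. By Eq. (17) and the prime number theorem, $\mathbb EZ$ is at least of order $\sqrt N/\ln N$.

For two distinct primes $j,j'$ in this interval, replace $\theta$ with $\theta+\pi(m/j+m'/j')$. Here $m$ and $m'$ are independent uniform integer vectors modulo $j$ and $j'$, respectively. This does not change the law of $\theta$. Conditional on the original $\theta$, the two points $j\theta$ and $j'\theta$ become independent and uniform on translated cubic grids of mesh $\pi/j'$ and $\pi/j$. The fraction of either grid that lies in $\mathcal K$ is at most

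$$
\pi^{-N}\operatorname{vol}\big(\mathcal K+[0,\pi/J]^N\big)\le(1+\pi N/J)^Nv=(1+o(1))\,v ,
$$

by convexity. Hence $\operatorname{Var}Z\le\mathbb EZ+o\big((\mathbb EZ)^2\big)$. Chebyshev's inequality shows that $Z>0$ with probability tending to one. In that event $t_*\le2\pi J\le N^3B_N^N$. ∎

The spikes that make disordered apparatuses unpredictable in Ref. [3] are therefore absent, with high probability, for a superexponentially long time. At fixed tolerance, that time is $\sqrt{N!}\,e^{O(N)}$.

#### 3. Arithmetic apparatuses

Theorem 2 does not certify a given sample. To obtain certainty, we combine geometric ladders of frequencies, familiar from atomic clocks [17], with the redundancy of Chinese remainder codes [18]. Coprime periods have also been used to extend the range of quantum clocks [19].

**Definition 2.** Let $n=\lfloor N/3\rfloor$ and $b=\lfloor\sqrt{n/(L\ln N)}\rfloor$, and let $q_1,\dots,q_n$ be the $n$ largest primes not exceeding $b^3$. The *arithmetic apparatus* has $n$ blocks of three qubits, with frequencies

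$$
\omega_{j,i}=\frac{\pi b^i}{q_j},\qquad j=1,\dots,n,\quad i=0,1,2 . \tag{18}
$$

Any remaining qubits are uncoupled.

For large $N$, the prime number theorem ensures that these primes exist and exceed $b^3/2$.

**Theorem 3.** *For large $N$, the arithmetic apparatus has a window $[\frac12,T]$ of cost $O(\sqrt{N\ln N})$, with*

$$
\ln T\ge\frac N2\ln\frac{N}{L\ln N}-O(N). \tag{19}
$$

*Proof.* The cost follows from $\Omega\le6\pi n/b$. Write $\|y\|$ for the distance from $y$ to $\mathbb Z$. Call block $j$ *silent* at time $t$ if $\|b^it/q_j\|<1/(2b)$ for $i=0,1,2$. A block that is not silent contributes to Eq. (3) a factor of at most

$$
\cos\frac{\pi}{2b}\le e^{-\pi^2/(8b^2)}\le e^{-1/b^2}.
$$

It therefore suffices that at least $\ell=\lceil Lb^2\rceil$ blocks are not silent.

If $\|y\|<1/(2b)$, then $\|by\|=b\|y\|$. Applying this twice to a silent block gives $\|t/q_j\|<1/(2b^3)$. Since $q_j\le b^3$, the time $t$ is at distance less than $1/2$ from a multiple of $q_j$. At most one integer is that close to $t$, and it is positive when $t\ge1/2$. The primes of all silent blocks thus divide one positive integer smaller than $t+1/2$.

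Set $T=(b^3/2)^{n-\ell}$. A product of more than $n-\ell$ of our primes exceeds $T+1/2$. So at most $n-\ell$ blocks are silent at any $t\in[\frac12,T]$, as required. Finally, $\ell\le n/\ln N+1$, whence $\ln T=N\ln b-O(N)$. This is Eq. (19). ∎

By Proposition 1, this closed-form design attains the optimal $\ln R$ to leading order.

#### 4. Interlude: reaching the energy threshold

The costs above grow with $N$ because all qubits are asked to act from the start. We instead let a small, fast *head* hold the record until a large, slow *body* takes over.

For the head we use Dolph's weights [12] on an equally spaced spectrum, as was also done in Ref. [10]. Take $h$ qubits with $\omega_k=2^{k-1}\nu$, where $M=2^h-1\ge2a/\pi$ and $\nu=a/(M\tau)$. Their cost is exactly $a$. The numbers $\omega\cdot s$ take each value $m\nu$, with $m=-M,-M+2,\dots,M$, exactly once.

Let $C_M$ be the Chebyshev polynomial of the first kind. We claim that some initial state has

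$$
\Delta_{\rm head}(t)=\epsilon\,C_M\big(\cosh(a/M)\cos\nu t\big). \tag{20}
$$

The right side is a trigonometric polynomial with the allowed frequencies, and it equals $\epsilon\cosh a=1$ at $t=0$. It remains to check that its coefficients are nonnegative. For $j\ge1$,

$$
yC_j'(y)=\tfrac j2\,[U_j(y)+U_{j-2}(y)],\qquad U_j(\cos\phi)=\sum_{k=0}^je^{i(j-2k)\phi},
$$

with $U_{-1}=0$. Thus $y\partial_y$ has nonnegative entries in the basis $\{C_j\}$. So does the dilation $e^{\kappa y\partial_y}$ for $\kappa\ge0$. Taking $e^\kappa=\cosh(a/M)$ proves the claim.

Since $\cos y\cosh y\le1$ on $[0,\pi/2]$ and $|C_M|\le1$ on $[-1,1]$, the head has the window

$$
[\tau,R_h\tau],\qquad R_h=\pi M/a-1 . \tag{21}
$$

Now take a body with a window of range $R_b$ and cost $x_b$. Rescale its couplings so that this window opens at $R_h\tau$, and prepare head and body independently. Their availabilities multiply, and each is at most $1$. The combined apparatus therefore has

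$$
R=R_hR_b,\qquad x=a+x_b/R_h . \tag{22}
$$

Choose $h=\lceil\log_2N\rceil$, so that $R_h$ is of order $N$, and use a disordered body of $N-h$ qubits. By Theorem 2, with probability tending to one,

$$
x=a+O(N^{-1/2}),\qquad R\ge N^{-O(1)}B_{N-h}^{N-h}=B_N^N\,e^{-O(\ln^2N)} .
$$

This proves the lower bound in Eq. (6) and completes the proof of Theorem 1. ∎

An arithmetic body gives instead a fully explicit apparatus. Its cost is $a+O(\sqrt{\ln N/N})$, and $\ln R$ obeys the bound (19).

Entanglement can be avoided at a cost that is still independent of $N$. Prepared in $|+\rangle^{\otimes h}$, a dyadic register has availability $|\sin(2^h\nu t)/(2^h\sin\nu t)|$. With $\nu\tau=\arcsin(e2^{-h})$, this is at most $1/e$ on $[\tau,\pi/\nu-\tau]$, and the cost tends to $e$. A head made of $\lceil L\rceil$ such registers gives the same lower bound on $R$ with a product state, at cost $e\lceil L\rceil+o(1)$.

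#### 5. Energy opens the window, size keeps it open

The following table collects our results. Entries for disordered apparatuses hold with probability tending to one.

| Apparatus | Cost $x$ | $\ln R$ |
|---|---|---|
| Ordered | $\sim\sqrt{2LN}$ | $\frac12\ln N+O(1)$ |
| Disordered | $O(\sqrt N)$ | $N\ln B_N+O(\ln N)$ |
| Head and disordered body | $a+o(1)$ | $\ge N\ln B_N-O(\ln^2N)$ |
| Head and arithmetic body | $a+o(1)$ | $\ge N\ln B_N-\frac N2\ln\ln N-O(N)$ |
| Any | any | $\le N\ln B_N+N\ln\frac e2+o(N)$ |
| Any | fixed $x<a$ | $O(1)$ |

The explicit design is as predictable as an ordered apparatus, costs less than either family of Ref. [3], and has the optimal range to leading order in the exponent. The trade-off found there thus comes from the two families considered, in which all couplings share one scale. Avoiding it needs only a polynomial spread of scales. With a disordered body and $w>0$, every coupling is at least of order $N^{-3/2}/\tau$.

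Even unlimited duration is compatible with finite energy. By Viète's product, the frequencies $e2^{-k}/\tau$, $k\ge1$, give the overlap $\sin(et/\tau)/(et/\tau)$. An infinite apparatus made of $\lceil L\rceil$ such registers can be read at all $t\ge\tau$, at cost $e\lceil L\rceil$.

## V. Conclusions

We have determined how the reliability of a one-to-all apparatus depends on its energy and size. Energy acts as a threshold, located at $2E\tau=\operatorname{arccosh}(1/\epsilon)$. Below it, no number of qubits gives an unbounded range. Above it, $N$ qubits give the range $[N/\ln(1/\epsilon)]^{N/2}$ up to a simple exponential factor, and neither additional energy nor entanglement changes this law.

Three points remain open. First, the bounds in Eq. (6) differ by $(e/2)^Ne^{o(N)}$. Appendix A shows that an exponential improvement of the lower bound with product states would also improve exponentially on Minkowski's bound for sphere packings. Second, we have not treated the critical cost $x=a$. Third, as in Ref. [3], the evolution is unitary and the couplings are static. The arithmetic design also assumes exact couplings, whereas the disordered body needs no fine calibration. In a noisy device the usable window may be set by the noise, and finding the best design in that case is a natural next step.

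## Appendix A: Better product-state apparatuses would give denser sphere packings

Let $\delta_N$ be the maximal density of a packing of equal balls in $\mathbb R^N$. We show that every apparatus prepared in a product state satisfies

$$
R\le2^N\delta_N\,B_N^N\,e^{o(N)} . \tag{A1}
$$

Each qubit contributes to $\Delta(t)$ a factor with real part $\cos\omega_kt$. Hence $\prod_k|\cos\omega_kt|\le\epsilon$ on the window. Consider the periodic set

$$
X=\{j\tau\omega:\ j=0,\dots,\lfloor R\rfloor\}+\pi\mathbb Z^N .
$$

The listed points are distinct modulo $\pi\mathbb Z^N$, so $X$ has at least $R\pi^{-N}$ points per unit volume.

Fix $\kappa=\pi/\ell$, with $\ell\ge4$ an integer. Suppose two distinct points of $X$ differ by a vector $y$ with $\max_k|y_k|\le\kappa$. They then come from different $j$, so

$$
L\le\sum_k-\ln\cos y_k\le\frac{|y|^2}{2\cos^2\kappa}.
$$

Their distance is therefore at least $r=\sqrt{2L}\cos\kappa$.

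The cubes $\kappa(z+[0,1-\kappa]^N)$, $z\in\mathbb Z^N$, fill a fraction $(1-\kappa)^N$ of space. By averaging, some translate of $X$ has at least this fraction of its points inside them. The cubes labelled $z$ and $z'$ are at distance at least $\kappa^2|z-z'|$. So at most $(2N+1)^m$ cubes, with $m=\lceil r^2/\kappa^4\rceil$, lie within distance $r$ of a given one, itself included.

Colour the cubes greedily with $(2N+1)^m$ colours, so that cubes of equal colour are at least $r$ apart. The points in the colour class of largest upper density are centres of a packing of balls of radius $r/2$. By Stirling's formula,

$$
\delta_N\ge R\,2^{-N}B_N^{-N}\,[(1-\kappa)\cos\kappa]^N\,N^{-O(1)}
$$

for fixed $\kappa$. Since $\kappa$ is arbitrarily small, Eq. (A1) follows.

The bound $\delta_N\le2^{-(0.599+o(1))N}$ of Kabatiansky and Levenshtein [20] now lowers the gap for product states from $(e/2)^N\approx2^{0.443N}$ to $2^{(0.401+o(1))N}$. Conversely, product states with $R\ge(1+c)^NB_N^N$, for a fixed $c>0$, would give packings exponentially denser than $2^{-N}$. Recent constructions, such as Refs. [21,22], exceed $2^{-N}$ only by polynomial factors.

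## Appendix B: Components with more levels obey the same law

Let the apparatus have $N$ components with a fixed number $D\ge2$ of levels. Let $\hat O_\Xi=\sum_k\hat O_k$, with $\hat O_k$ any Hermitian operator on component $k$, and keep $\Omega=2\|\hat H\|$. Proposition 2 holds unchanged. With $n=N(D-1)$, the optimal range at any fixed cost $x>a$ satisfies

$$
D^{-N/2}\Big(\frac{\pi n}{eDL}\Big)^{n/2}e^{-o(N)}\le R\le D^{-N/2}\Big(\frac{\pi en}{4DL}\Big)^{n/2}e^{o(N)} . \tag{B1}
$$

*Upper bound.* We may take each $\hat O_k$ traceless, which changes only the phase of $\Delta$. The eigenvalues of the operators $2\hat O_k$ then form a vector $\omega$ in the $n$-dimensional space of $N\times D$ arrays with zero row sums. The eigenvalues of $2\hat O_\Xi$ are $\omega\cdot v_s$, where $s\in\{1,\dots,D\}^N$ and the $k$-th row of $v_s$ is $e_{s_k}-(1,\dots,1)/D$.

Every $v_s$ has squared length $n/D$. These vectors generate a lattice that contains the product of root lattices $A_{D-1}^N$ with index $D$. Its Voronoi cells thus have volume $D^{N/2-1}$ and diameter $O(\sqrt N)$.

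Repeat the proof of Proposition 1 on this lattice, with $v_s$ in place of $s/2$, with $\omega\cdot z$ in place of $2\omega\cdot z$, and with $\sigma^2=n/[8DL(1-1/N)]$. Equation (8) keeps its final value, while Eq. (9) becomes $Q\le D^{-N/2}(2\pi e\sigma^2)^{n/2}e^{o(N)}$. The remaining steps are identical.

*Lower bound.* Draw all eigenvalues of the operators $2\hat O_k$ independently and uniformly from $[0,1]$. Prepare each component in the uniform superposition of its eigenstates. Each component then contributes to $\mathcal A$ the factor $G(\theta)=|D^{-1}\sum_je^{i\theta_j}|$, where the $\theta_j$ are its phases.

This function equals $1$ only on the diagonal of the torus. Near the diagonal, $\ln G=-|\theta_\perp|^2/(2D)+O(|\theta_\perp|^3)$, with $\theta_\perp$ the transverse displacement. Laplace's method gives the torus average of $G^\lambda$ as $(1+o(1))D^{D/2}(2\pi\lambda)^{-(D-1)/2}$. Taking $\lambda=n/(2L)$ and arguing as for Eq. (15), we obtain

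$$
\epsilon^{-\lambda}\,\mathbb E\,\mathcal A(t)^\lambda\le D^{N/2}\Big(\frac{eDL}{\pi n}\Big)^{n/2}e^{o(N)}\qquad\text{for all } t\ge N .
$$

Equation (16) with $t_0=N$ yields a body with the range claimed in Eq. (B1) and cost $O(N^2)$. Finally, add a head of $\lceil3\log_2N\rceil$ components, using two levels of each and assigning zero energy to the others. By Eq. (22), this lowers the cost to $a+o(1)$, and reserving these components changes the bound only by a factor $e^{o(N)}$.
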